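\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Arbitrary time-dependent potentials and a weak periodic forcing]
{Strichartz estimates for the Schr\"odinger equation with arbitrary
time-dependent potentials and a weak periodic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in dimensions $n\ge3$ a fixed periodic potential such as
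$W=\eps\one_D(x)\cos\omega t$, of any nonzero amplitude and frequency, restores
the global Strichartz estimates for every real potential $V(t,x)$ supported in
a compact set separated from $D$. The potential $V$ may be large, may have
scaling-critical singularities, and may depend on time in an arbitrary way. The
estimates for $-\Delta+V+W$ hold for all $L^2$ data, with no spectral hypothesis
and no projection, and they are uniform in $V$. There are also smooth choices of
$W$. It follows that the Strichartz estimates hold on an open dense set of real
potentials in $L^{n/2}_xL^\infty_t$, and that the $L^1\to L^\infty$ dispersive
estimate holds on an open dense set of smooth potentials. Both statements remain
true within the periodic and quasi-periodic classes. The forcing also produces
large data scattering for localized nonlinearities of either sign.
\end{abstract}

\maketitle

\section{Introduction}

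A basic question about the Schr\"odinger equation
\begin{equation}\label{eq:Schr}
(i\partial_t+\Delta-V(t,x))u=F,\qquad (t,x)\in\R^{1+n},\quad n\ge3,
\end{equation}
is which potentials leave the long-time behavior of the free equation intact.
When $V$ is constant or periodic in time, the answer is expressed in terms of a
spectrum. Here we consider real potentials that are large, do not decay in time,
and whose time dependence need have no structure at all.

For $V=0$ the propagator $U(t,s)$ of \eqref{eq:Schr} obeys the dispersive
estimate
\begin{equation}\label{eq:disp}
\|U(t,s)\|_{1\to\infty}\le C|t-s|^{-n/2},
\end{equation}
and solutions obey the Strichartz estimates \cite{KT}
\begin{equation}\label{eq:Strichartz}
\|u\|_{L^p_tL^r_x}\le C\big(\|u(s)\|_2+\|F\|_{L^{\tilde p'}_tL^{\tilde r'}_x}\big),
\qquad \frac2p+\frac nr=\frac2{\tilde p}+\frac n{\tilde r}=\frac n2,
\end{equation}
for $p,\tilde p\in[2,\infty]$ and $s\in\R$. Bound states are incompatible with
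both. Goldberg \cite{Go} recovered the homogeneous Strichartz estimates on a
subspace of finite codimension for periodic potentials in the critical space
$L^{n/2}_xL^\infty_t$. His hypotheses are that the Floquet operator has no
resonances and that its eigenfunctions are sufficiently well behaved. For general
time dependence there is no Floquet operator and no evident projection, since a
potential may capture a wave, hold it for any length of time, and release it.
Schlag's survey \cite{Sc} expresses doubt that a general theory of dispersion can
be expected in this setting.

We show that all such trapping is destroyed by one explicit and arbitrarily weak
perturbation, which depends on nothing but the location of $V$. Write
\[
q=\tfrac{2n}{n-2},\qquad X=L^2_tL^q_x,\qquad X'=L^2_tL^{q'}_x,\qquad
\|V\|_*=\|V\|_{L^\infty_tL^{n/2}_x},
\]
so that $\|Vu\|_{X'}\le\|V\|_*\|u\|_X$. Let $\cV$ be the closure, in the norm
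$\|\cdot\|_*$, of the real bounded potentials with bounded support in $x$. It
contains every real element of $L^{n/2}_xL^\infty_t$. Each $V\in\cV$ is the sum
of a bounded potential and one of small norm. A contraction argument on short
intervals therefore gives unique solutions of \eqref{eq:Schr} in
$C(\R;L^2)\cap L^2_{\rm loc}(\R;L^q)$. Let $\Gamma(V)\in(0,\infty]$ be the least
constant such that
\begin{equation}\label{eq:Gamma}
\|u\|_{L^2(I;L^q)}\le\Gamma(V)\,\|F\|_{L^2(I;L^{q'})}
\end{equation}
for every interval $I=[a,b]$ and every solution on $I$ with $u(a)=0$. By
Lemma~\ref{lem:Gamma} below, $\Gamma(V)$ is finite exactly when the whole family
\eqref{eq:Strichartz} holds for all data. Finally, define the smooth function
\[
\Theta(t,y)=\sum_{j\ge1}j^{-2}e^{-4^j}\cos\big((2^j+\cos j)\,y-4^jt\big),
\]
which is $2\pi$-periodic in $t$.

\begin{theorem}\label{thm:main}
Let $K$ and $D$ be disjoint compact subsets of $\R^n$, $n\ge3$, such that $D$ has
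positive measure and $\R^n\setminus(K\cup D)$ is connected. Let $\omega>0$, and
let $W$ have one of the forms
\begin{itemize}
\item[(W1)] $W=\eps\one_D(x)\cos\omega t$, where $\eps\in\R\setminus\{0\}$;
\item[(W2)] $W=a(x)\Theta(\omega t,\sqrt\omega\,x_1)$, where
$a\in L^\infty(\R^n)$ is real, vanishes outside $D$, and is not zero.
\end{itemize}
Let $\cF$ be any family of real potentials $V(t,x)$ that vanish for $x\notin K$
and satisfy
\begin{equation}\label{eq:UI}
\lim_{A\to\infty}\ \sup_{V\in\cF}\big\|V\one_{\{|V|>A\}}\big\|_*=0.
\end{equation}
Then
\[
\sup_{V\in\cF}\Gamma(V+W)<\infty.
\]
In particular the estimates \eqref{eq:Strichartz} hold for the potential $V+W$
and all data, with a constant independent of $V\in\cF$. When $F=0$, every
solution is asymptotic in $L^2$ to a free solution as $t\to\pm\infty$.
\end{theorem}

\begin{remark}
One may take $K$ to be a large ball and $D$ a small ball at any positive distance
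from it. Among potentials supported in $K$, condition \eqref{eq:UI} holds for a
single $V\in\cV$, for all $V$ dominated by one function in $L^{n/2}$, and for any
bounded subset of $L^\infty_tL^r_x$ with $r>n/2$. Moving singularities are thus
allowed, and only measurability in $t$ is required.
\end{remark}

\begin{remark}
Some separation of the supports is needed, or else $V$ could cancel $W$. Nor can
\eqref{eq:UI} be weakened to a bound on $\|V\|_*$. Suppose $0$ is an interior
point of $K$, and let $(-\Delta+V_0)\Phi=E\Phi$ with $V_0\in C_0^\infty$ and
$\|\Phi\|_2=1$. Then $u=N^{n/2}e^{-iN^2Et}\Phi(Nx)$ solves \eqref{eq:Schr} with
potential $N^2V_0(Nx)+W$ and $F=-Wu$. Its $L^2([0,1];L^q)$ norm is of order $N$,
while $F$ is bounded in $L^1([0,1];L^2)$.
\end{remark}

\begin{remark}
The bound in Theorem~\ref{thm:main} is obtained by compactness and is not
explicit. We make no claim for complex potentials or for $n\le2$.
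\end{remark}

Among time-independent potentials, a negative eigenvalue survives all small
perturbations. The situation is reversed as soon as one frequency of oscillation
is available.

\begin{corollary}\label{cor:generic}
The potentials with $\Gamma(V)<\infty$ form an open dense subset of each of the
following spaces of real functions:
\begin{itemize}
\item[(a)] $\cV$ and $L^{n/2}_xL^\infty_t$;
\item[(b)] the Fr\'echet space of smooth $V$ such that
$\la x\ra^N\partial_{t,x}^\alpha V$ is bounded for all $N$ and $\alpha$;
\item[(c)] the $T$-periodic potentials in any of these spaces, for fixed $T>0$;
\item[(d)] the quasi-periodic potentials $Q(t\Lambda,x)$, for fixed
$\Lambda\in\R^d\setminus\{0\}$, where $Q$ ranges over $C(\T^d;L^{n/2})$ or over
$C^\infty(\T^d;{\mathcal S}(\R^n))$ with its usual topology.
\end{itemize}
\end{corollary}

\begin{proof}
Each space maps continuously into $\cV$, so openness follows from
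Lemma~\ref{lem:Gamma}. Let $\chi\in C_0^\infty(\R^n)$ be real and equal to $1$
near $0$. In each space $\chi(x/R)V\to V$ as $R\to\infty$. Fix $R$, a closed ball
$K$ containing the support of $\chi(x/R)$, and a disjoint closed ball $D$. Take
$W$ as in (W2) with $a$ smooth. In case (c) choose $\omega=2\pi/T$, and in case
(d) choose $\omega=|\Lambda_k|$ for a nonzero component of $\Lambda$. Then $W$
belongs to the space in question, and Theorem~\ref{thm:main} gives
$\Gamma(\chi(x/R)V+\eps W)<\infty$ for every $\eps\ne0$.
\end{proof}

\begin{corollary}\label{cor:disp}
The dispersive estimate \eqref{eq:disp} holds on an open dense subset of each of
the spaces of smooth potentials in Corollary~\ref{cor:generic}. It also holds for
$V+W$ whenever $W$ is as in {\rm(W2)} with $a$ smooth, and $V$ is real, vanishes
for $x\notin K$, and satisfies $\sup_t\|\hat V(t,\cdot)\|_1<\infty$.
\end{corollary}

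\begin{proof}
Apply Proposition~\ref{prop:disp} to the potentials supplied by
Corollary~\ref{cor:generic} and Theorem~\ref{thm:main}.
\end{proof}

Since Theorem~\ref{thm:main} asks nothing of the time dependence, $V$ may be
generated by the solution itself.

\begin{corollary}\label{cor:NLS}
Let $K,D,W$ be as in Theorem~\ref{thm:main}, and let $g\in L^\infty(\R^{1+n})$ be
real and vanish for $x\notin K$. If $0<\sigma<4/n$, then for every $f\in L^2$ the
solution of
\[
(i\partial_t+\Delta-W)u=g(t,x)|u|^\sigma u,\qquad u(0)=f,
\]
satisfies $\|u\|_X\le C(\|f\|_2)$ and scatters in $L^2$ as $t\to\pm\infty$. If
$0<\sigma<4/(n-2)$, then every global solution that is bounded in $H^1$ belongs
to $X$ and scatters in $L^2$.
\end{corollary}

\begin{proof}
For $\sigma<4/n$, Tsutsumi's contraction argument \cite{Ts}, with the term $Wu$
estimated in $L^1_tL^2_x$, gives a global solution in
$C(\R;L^2)\cap L^2_{\rm loc}(\R;L^q)$ with conserved mass. The potential
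$V=g|u|^\sigma$ is bounded in $L^\infty_tL^{2/\sigma}_x$ in terms of $\|f\|_2$,
and $2/\sigma>n/2$. In the second case $V\in L^\infty_tL^{q/\sigma}_x$ with
$q/\sigma>n/2$. Theorem~\ref{thm:main} applies in both cases.
\end{proof}

Global estimates for time-dependent potentials have previously relied on some
additional structure. The potential is small in \cite{RS}, and small or suitably
integrable in time in \cite{DPV}. It is a static potential in motion in
\cite{Be,BS1}. Periodic potentials are treated in \cite{GJY,Go} after the Floquet
bound states are removed, and such states do occur \cite{MSW}. Soffer and Wu
\cite{SWu} prove Strichartz estimates on the scattering subspace for finite sums
of rapidly decaying periodic potentials when $n\ge5$, given a localization
property of the remaining states. For general coefficients, the estimates of
\cite{MMT} carry a localized error term. Potentials driven by a Markov process
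ionize almost surely \cite{Pi} and satisfy Strichartz estimates on average
\cite{BS2}. The decay of a static bound state under a small forcing is described
in \cite{SWe,KW} under a Fermi golden rule hypothesis. To our knowledge, neither
density statement above was known in the non-periodic or quasi-periodic class.

The closest earlier result is due to Costin, Costin and Lebowitz \cite{CCL}. For
periodic potentials of compact support in dimensions up to three, they showed
that the open channels of a Floquet bound state vanish outside the support. By
counting zeros of entire functions they deduced complete ionization for the
forcing (W1), and they noted that a bounded \emph{time-independent} potential
supported away from $D$ may be added. They also observed that the conditions for
a bound state are formally overdetermined, so that ionization should be generic.
Corollary~\ref{cor:generic}(c) confirms this for $n\ge3$. We use both of their
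ideas, and the case (W1) of Lemma~\ref{lem:rigid} is essentially theirs. The new
points are the passage to arbitrary time dependence, with uniform estimates at
critical regularity, and the smooth forcing (W2).

\smallskip
The proof starts from Duhamel's formula. Let
\[
GF(t)=-i\int_{-\infty}^te^{i(t-s)\Delta}F(s)\,ds,
\]
so that $(i\partial_t+\Delta)GF=F$. By \cite{KT},
\begin{equation}\label{eq:KT}
G:X'\to X\cap C_b(\R;L^2),\qquad e^{it\Delta}:L^2\to X.
\end{equation}
If Theorem~\ref{thm:main} were false, there would be normalized approximate
solutions of $v=G((V+W)v)$. Because $V+W$ is real, they would radiate almost no
mass. The main observation is that \emph{outside $K$ the equation is periodic},
and $V$ enters there only as an unknown source supported in $K$. We may therefore
decompose $v$ by quasi-energy as in \cite{Go}, even though $V$ couples different
quasi-energies. A well-chosen sequence of fibers converges to a Floquet solution
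outside $K$ that does not radiate. The forcings (W1) and (W2) admit no such
solution except zero, whatever the source in $K$ may be. Hence $v$ is small
outside $K$, and a Carleman inequality carries the smallness into $K$.

Sections~\ref{sec:res}--\ref{sec:proof} give this argument, and
Section~\ref{sec:disp} derives pointwise decay. Two lemmas that rest on explicit
Fourier computations are proved in Section~\ref{sec:Fourier}.

\section{Resolvents, Radiation, and Compactness}\label{sec:res}

Suppose $u$ and $\psi$ solve \eqref{eq:Schr} on $I=[a,b]$ with the same
$V\in\cV$ and with right-hand sides $F,H\in L^2(I;L^{q'})$. Then
\begin{equation}\label{eq:mass}
\la u(b),\psi(b)\ra-\la u(a),\psi(a)\ra
=i\int_a^b\big(\la u,H\ra-\la F,\psi\ra\big)\,dt.
\end{equation}
For $V=0$ this follows from \eqref{eq:KT} by approximation with smooth data. In
general one moves $Vu$ and $V\psi$ to the right-hand sides, where their
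contributions cancel because $V$ is real. In particular $U(t,s)$ is unitary.

\begin{lemma}\label{lem:Gamma}
Let $V\in\cV$ and $\Gamma=\Gamma(V)<\infty$. Then \eqref{eq:Strichartz} holds
with a constant depending only on $n$ and on upper bounds for $\Gamma$ and
$\|V\|_*$, and solutions with $F=0$ scatter. If $V'\in\cV$ and
$\|V'\|_*\le1/(2\Gamma)$, then $\Gamma(V+V')\le2\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:mass} and duality, \eqref{eq:Gamma} also holds for solutions that
vanish at the right endpoint of $I$. Let $u_0$ solve $(i\partial_t+\Delta)u_0=F$
with $u_0(s)=u(s)$. The difference $u-u_0$ vanishes at time $s$ and solves
\eqref{eq:Schr} with right-hand side $Vu_0$, so
$\|u-u_0\|_X\le2\Gamma\|V\|_*\|u_0\|_X$. This bounds $Vu$ in $X'$, and
\eqref{eq:Strichartz} follows from the free estimates. When $F=0$, the fact that
$Vu\in X'$ makes $e^{-it\Delta}u(t)$ Cauchy in $L^2$ as $t\to\pm\infty$. For the
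last statement, move $V'u$ to the right-hand side and absorb it.
\end{proof}

Until the end of Section~\ref{sec:proof} we assume the hypotheses of
Theorem~\ref{thm:main}. The rescaling $u(t/\omega,x/\sqrt\omega)$ preserves these
hypotheses and the value of $\Gamma$, so we take $\omega=1$. Then
\[
W(t,x)=\sum_{m\in\Z}W_m(x)e^{-imt},\qquad\sum_m\|W_m\|_\infty<\infty.
\]
The total potentials $P=V+W$, $V\in\cF$, are supported in $K\cup D$ and bounded
in $\|\cdot\|_*$. By \eqref{eq:UI},
\begin{equation}\label{eq:delta}
\delta(A):=\sup_P\big\|P\one_{\{|P|>A\}}\big\|_*\longrightarrow0
\qquad\text{as }A\to\infty.
\end{equation}

Let $R(\zeta)=(-\Delta-\zeta)^{-1}$ for ${\rm Im}\,\zeta>0$, extended to real
$\zeta$ by its boundary values. It is convolution with a fundamental solution of
$-\Delta-\zeta$, which depends continuously on $\zeta$ as an element of
$L^1_{\rm loc}$. Consequently
\begin{equation}\label{eq:Rcont}
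R(\zeta_\nu)f_\nu\to R(\zeta)f\quad\text{as distributions}
\end{equation}
whenever $\zeta_\nu\to\zeta$ and $f_\nu\to f$ weakly in $H^{-1}$, with supports
in a fixed compact set. With $w=\la x\ra^{-2}$, we have Agmon's bound \cite{Ag}
\begin{equation}\label{eq:Agmon}
\|wR(\tau)w\|_{2\to2}\les|\tau|^{-1/2},\qquad\tau\in\R,\ |\tau|\ge1.
\end{equation}
Since $w\in L^n$, we also have $\|wv\|_{L^2_{t,x}}\les\|v\|_X$. For $\tau>0$ and
a compactly supported distribution $f$, set
\[
\rho(\tau,f)=\int_{S^{n-1}}|\hat f(\sqrt\tau\,\theta)|^2\,d\theta.
\]

\begin{lemma}\label{lem:Rellich}
If $\tau>0$, $f\in H^{-1}$ is supported in $K\cup D$, and $\rho(\tau,f)=0$, then
$R(\tau)f$ vanishes outside $K\cup D$.
\end{lemma}

\begin{proof}
At infinity,
\[
R(\tau)f(x)=c_\tau|x|^{-\frac{n-1}2}e^{i\sqrt\tau|x|}
\hat f\big(\sqrt\tau\,x/|x|\big)+O\big(|x|^{-\frac{n+1}2}\big),
\]
and the first term is zero. Rellich's theorem \cite{Re} states that an exterior
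solution of $(\Delta+\tau)\phi=0$ with $\phi=o(|x|^{-(n-1)/2})$ vanishes near
infinity. Finally, $R(\tau)f$ is real analytic on the connected set
$\R^n\setminus(K\cup D)$.
\end{proof}

A hat denotes the Fourier transform in $x$. For the transform in time we write
$\tilde v(\tau)=(2\pi)^{-1/2}\int e^{i\tau t}v(t)\,dt$. Plancherel's identity
applies to $wv$ when $v\in X$, and also to $F\in X'\subset L^2_tH^{-1}_x$.

\begin{lemma}\label{lem:rad}
Let $F\in X'$ have compact support in $\R^{1+n}$ and vanish for $t>b$, and let
$v=GF$. Then $\tilde v(\tau)=-R(\tau)\tilde F(\tau)$ for almost every $\tau$, and
\[
\int_1^\infty\rho(\tau,\tilde F(\tau))\,d\tau\les\|v(b)\|_2^2.
\]
\end{lemma}

\begin{proof}
The function $\tilde F$ is entire with values in $L^{q'}$. For $\mu>0$ the
transform of $e^{-\mu t}v$ is $-R(\tau+i\mu)\tilde F(\tau+i\mu)$. Since $v$
vanishes for large negative $t$, we have $e^{-\mu t}v\to v$ in $X$ as
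$\mu\to0$. The first claim now follows from \eqref{eq:Rcont}. For the second,
the spatial Fourier transform of $e^{-ib\Delta}v(b)$ at $\xi$ is a constant
multiple of that of $\tilde F(|\xi|^2)$ at $\xi$. In polar coordinates this gives
\[
\|v(b)\|_2^2=c_n\int_0^\infty\tau^{\frac{n-2}2}\rho(\tau,\tilde F(\tau))\,d\tau.
\qedhere
\]
\end{proof}

We now name the objects that a failure of Theorem~\ref{thm:main} would produce. A
\emph{trapped sequence} consists of potentials $P_\nu=V_\nu+W$ with
$V_\nu\in\cF$, and functions $u_\nu$ with $\|u_\nu\|_X=1$ that vanish for $t$
outside a bounded interval $[a_\nu,b_\nu]$, such that
\begin{equation}\label{eq:trapped}
F_\nu:=P_\nu u_\nu,\quad v_\nu:=GF_\nu\qquad\text{satisfy}\qquad
\|v_\nu-u_\nu\|_X+\|v_\nu(b_\nu)\|_2\to0.
\end{equation}
Note that $F_\nu$ is bounded in $X'$ and $v_\nu$ is bounded in $X$.

\begin{lemma}\label{lem:tight}
For any trapped sequence,
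\[
\lim_{M\to\infty}\ \sup_\nu\int_{|\tau|>M}\|w\tilde v_\nu(\tau)\|_2^2\,d\tau=0.
\]
\end{lemma}

\begin{proof}
Write $F_\nu=F_\nu'+F_\nu''$, where $F_\nu'=F_\nu\one_{\{|P_\nu|\le A\}}$. As
$K\cup D$ is bounded, $\|w^{-1}F_\nu'\|_{L^2_{t,x}}\les A$. By
Lemma~\ref{lem:rad} and \eqref{eq:Agmon}, $GF_\nu'$ contributes $O(A^2/M)$ to the
integral. Since $\|F_\nu''\|_{X'}\le\delta(A)$, the contribution of $GF_\nu''$ is
$O(\delta(A)^2)$ by \eqref{eq:KT}. Let $M\to\infty$ and then $A\to\infty$.
\end{proof}

\section{Estimates in the Exterior Region}\label{sec:ext}

Let $\Omega=\R^n\setminus K$. This set is connected. Indeed, $\Omega\setminus D$
is connected, and a component of $\Omega$ contained in $D$ would have a boundary
point in $K\cap D$.

For a sequence of functions $\phi=(\phi_m)_{m\in\Z}$ write
$(W*\phi)_m=\sum_{m'}W_{m-m'}\phi_{m'}$. A \emph{Floquet wave} with quasi-energy
$\lambda\in[0,1]$ is a sequence such that $\sum_m\|\phi_m\|_{L^2(E)}^2<\infty$
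for all compact $E\subset\Omega$, and
\begin{equation}\label{eq:Floquet}
(\Delta+\lambda+m)\phi_m=(W*\phi)_m\quad\text{in }\Omega,\qquad m\in\Z.
\end{equation}
Equivalently, $\sum_m\phi_me^{-i(\lambda+m)t}$ solves the Schr\"odinger equation
with potential $W$ in $\R\times\Omega$. No condition is imposed at the boundary
of $K$. We call the wave \emph{nonradiating} if $\phi_m=0$ in $\Omega\setminus D$
for every $m\ge1$. The specific form of $W$ is used only through the next lemma,
which is proved in Section~\ref{sec:Fourier}.

\begin{lemma}\label{lem:rigid}
If $W$ is of the form {\rm(W1)} or {\rm(W2)}, then every nonradiating Floquet
wave is zero.
\end{lemma}

\begin{proposition}\label{prop:ext}
For any trapped sequence and any compact $E\subset\Omega$,
$\|v_\nu\|_{L^2(\R\times E)}\to0$.
\end{proposition}

\begin{proof}
Suppose that $\|v_\nu\|^2_{L^2(\R\times E)}\ge c>0$ along a subsequence. By
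Lemma~\ref{lem:tight} there are $M_k\uparrow\infty$ such that the integral of
$\|w\tilde v_\nu\|_2^2$ over $|\tau|>M_k$ is at most $2^{-k}$ for all $\nu$. The
function $h(\tau)=1+\#\{k:M_k<|\tau|\}$ tends to infinity with $|\tau|$, and
$\int h\|w\tilde v_\nu\|_2^2\,d\tau$ is bounded. On $\R\times D$ we have
$V_\nu=0$, so that
\[
e_\nu:=F_\nu-Wv_\nu=W(u_\nu-v_\nu)\to0\quad\text{in }L^2(\R\times D).
\]
For $\lambda\in[0,1]$, define
\begin{align*}
\alpha_\nu(\lambda)&=\sum_{m\in\Z}\|\tilde v_\nu(\lambda+m)\|^2_{L^2(E)},\\
\beta_\nu(\lambda)&=\sum_{m\in\Z}\Big(h(\lambda+m)\|w\tilde v_\nu(\lambda+m)\|_2^2
 +\|\tilde F_\nu(\lambda+m)\|^2_{H^{-1}}\Big),\\
\gamma_\nu(\lambda)&=\sum_{m\in\Z}\|\tilde e_\nu(\lambda+m)\|^2_{L^2(D)}
 +\sum_{m\ge1}\rho\big(\lambda+m,\tilde F_\nu(\lambda+m)\big).
\end{align*}
Plancherel's identity, Lemma~\ref{lem:rad} and \eqref{eq:trapped} give
\[
\int_0^1\alpha_\nu\ge c,\qquad\int_0^1\beta_\nu\le C,\qquad
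\int_0^1\gamma_\nu\le\eta_\nu
\]
for some positive numbers $\eta_\nu\to0$. Put $C_1=2(C+1)/c$. Comparing
integrals, we see that
\[
\beta_\nu(\lambda)+\eta_\nu^{-1}\gamma_\nu(\lambda)<C_1\alpha_\nu(\lambda)<\infty
\]
on a set of positive measure. Choose $\lambda_\nu$ in this set so that, at all
the points $\lambda_\nu+m$, the identity of Lemma~\ref{lem:rad} and the time
transform of the relation $e_\nu=F_\nu-Wv_\nu$ are valid. Set
\[
\phi_m^\nu=\alpha_\nu(\lambda_\nu)^{-1/2}\,\tilde v_\nu(\lambda_\nu+m),\qquad
f_m^\nu=\alpha_\nu(\lambda_\nu)^{-1/2}\,\tilde F_\nu(\lambda_\nu+m).
\]
Then $f_m^\nu$ is supported in $K\cup D$,
$\phi^\nu_m=-R(\lambda_\nu+m)f^\nu_m$, and
\begin{gather}
\sum_m\|\phi^\nu_m\|^2_{L^2(E)}=1,\qquad
\sum_m\Big(h(\lambda_\nu+m)\|w\phi_m^\nu\|_2^2+\|f_m^\nu\|_{H^{-1}}^2\Big)\le C_1,
\label{eq:fiber1}\\
\sum_m\|f^\nu_m-(W*\phi^\nu)_m\|^2_{L^2(D)}
+\sum_{m\ge1}\rho(\lambda_\nu+m,f_m^\nu)\to0.\label{eq:fiber2}
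\end{gather}

For fixed $m$, the equation $(\Delta+\lambda_\nu+m)\phi^\nu_m=f_m^\nu$ and
\eqref{eq:fiber1} show that $\phi^\nu_m$ is bounded in $H^1_{\rm loc}(\R^n)$.
After passing to a subsequence, $\lambda_\nu\to\lambda$, and for each $m$ we have
$f_m^\nu\to f_m$ weakly in $H^{-1}$ and $\phi^\nu_m\to\phi_m$ in $L^2_{\rm loc}$.
The factor $h$ in \eqref{eq:fiber1} makes the tails of the sum over $m$ uniformly
small. Hence $\phi^\nu\to\phi$ in $\ell^2(\Z;L^2(B))$ for every ball $B$, and
\begin{equation}\label{eq:nonzero}
\sum_m\|\phi_m\|_{L^2(E)}^2=1.
\end{equation}
Both $f^\nu_m$ and $(W*\phi^\nu)_m$ vanish on $\Omega\setminus D$. By
\eqref{eq:fiber2}, therefore, $\phi$ satisfies \eqref{eq:Floquet}.

Now let $m\ge1$. The supports of $f_m^\nu$ lie in a fixed compact set, so
$\hat f_m^\nu\to\hat f_m$ locally uniformly, and \eqref{eq:fiber2} gives
$\rho(\lambda+m,f_m)=0$. By \eqref{eq:Rcont}, $\phi_m=-R(\lambda+m)f_m$.
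Lemma~\ref{lem:Rellich} shows that $\phi_m=0$ in $\Omega\setminus D$. Thus $\phi$
is a nonradiating Floquet wave, and it vanishes in $\Omega$ by
Lemma~\ref{lem:rigid}. This contradicts \eqref{eq:nonzero}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:Gamma} it is enough to bound $\Gamma(V+W)$. Suppose there is no
uniform bound. Then there are potentials $P_\nu=V_\nu+W$, intervals
$I_\nu=[a_\nu,b_\nu]$, and solutions of
\[
(i\partial_t+\Delta-P_\nu)u_\nu=H_\nu\ \text{ on }I_\nu,\qquad u_\nu(a_\nu)=0,
\]
with $\|u_\nu\|_{L^2(I_\nu;L^q)}=1$ and $\|H_\nu\|_{L^2(I_\nu;L^{q'})}\to0$.
Extend $u_\nu$ and $H_\nu$ by zero outside $I_\nu$, and let $F_\nu=P_\nu u_\nu$
and $v_\nu=GF_\nu$. Duhamel's formula reads $u_\nu=v_\nu+GH_\nu$ on $I_\nu$. By
\eqref{eq:mass},
\[
\|u_\nu(b_\nu)\|_2^2\le2\|H_\nu\|_{X'}\to0,
\]
and hence $\|v_\nu(b_\nu)\|_2\to0$ by \eqref{eq:KT}. For $t<a_\nu$ we have
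$v_\nu=0$, and for $t>b_\nu$ we have
$v_\nu(t)=e^{i(t-b_\nu)\Delta}v_\nu(b_\nu)$. It follows that
$\|v_\nu-u_\nu\|_X\to0$, so this is a trapped sequence. We will show that
$F_\nu\to0$ in $X'$. Then $v_\nu\to0$ in $X$, which contradicts
$\|u_\nu\|_X=1$.

We use the following Carleman inequality. Inequalities of this type for the
Schr\"odinger operator are found in \cite{KS,IK,LS}, and a short proof of the
case we need is given in Section~\ref{sec:Fourier}. The method of advancing
through slabs is that of \cite{KRS}.

\begin{lemma}\label{lem:Carleman}
If $v\in X$ has bounded support in $x$ and $(i\partial_t+\Delta)v\in X'$, then
\[
\|e^{\mu x_1}v\|_X\le C_n\|e^{\mu x_1}(i\partial_t+\Delta)v\|_{X'}
\qquad\text{for all }\mu>0.
\]
\end{lemma}

Fix $\chi\in C_0^\infty(\R^n)$ equal to $1$ near $K\cup D$. Fix also
$\varphi\in C_0^\infty(-2,2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$,
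and let $S_M$ multiply $\tilde v(\tau)$ by $\varphi(\tau/M)$. This operator is a
convolution in $t$ whose kernel has $L^1$ norm independent of $M$. It is
therefore uniformly bounded on $X$ and $X'$, and it commutes with functions of
$x$. We have
\[
(i\partial_t+\Delta)\chi S_Mv_\nu=S_MF_\nu+[\Delta,\chi]S_Mv_\nu.
\]
Let $E$ be a compact neighborhood of the support of $\nabla\chi$ that is disjoint
from $K\cup D$. On $E$ the function $\tilde v_\nu(\tau)$ solves
$(\Delta+\tau)\tilde v_\nu=0$. Interior elliptic estimates for $|\tau|\le2M$ give
\[
\|[\Delta,\chi]S_Mv_\nu\|_{X'}\le C_M\|v_\nu\|_{L^2(\R\times E)},
\]
which tends to zero by Proposition~\ref{prop:ext}. So for fixed $\mu$ and $M$,
Lemma~\ref{lem:Carleman} yields
\begin{equation}\label{eq:CarM}
\|e^{\mu x_1}\chi S_Mv_\nu\|_X\le C_0\|e^{\mu x_1}F_\nu\|_{X'}+o(1)
\qquad\text{as }\nu\to\infty,
\end{equation}
where $C_0$ is independent of $\mu$ and $M$.

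Next write
\[
F_\nu=P_\nu\chi S_Mv_\nu+P_\nu(1-S_M)v_\nu+P_\nu(u_\nu-v_\nu).
\]
The last term tends to zero in $X'$. The middle term satisfies
\[
\|P_\nu(1-S_M)v_\nu\|_{X'}\les\delta(A)+A\|w(1-S_M)v_\nu\|_{L^2_{t,x}}
\]
for every $A$. By Lemma~\ref{lem:tight} and \eqref{eq:delta}, it tends to zero as
$M\to\infty$, uniformly in $\nu$.

For a slab $\Sigma=\{s-d<x_1\le s\}$ we have
\[
\|P_\nu\one_\Sigma\|_*\le\delta(A)+A\,|\Sigma\cap(K\cup D)|^{2/n}.
\]
We can thus fix $d>0$ so that $C_0\|P_\nu\one_\Sigma\|_*\le\frac12$ for all $s$
and $\nu$. Apply \eqref{eq:CarM} to the first term of $F_\nu$, and let
$\nu\to\infty$ and then $M\to\infty$. The result is that, for each fixed $s$ and
$\mu$,
\begin{equation}\label{eq:slab}
\|e^{\mu(x_1-s)}\one_\Sigma F_\nu\|_{X'}\le
\tfrac12\|e^{\mu(x_1-s)}F_\nu\|_{X'}+o(1)\qquad\text{as }\nu\to\infty.
\end{equation}

Suppose that $\one_{\{x_1>s\}}F_\nu\to0$ in $X'$, as is certainly true for large
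$s$. Let $N=\sup_\nu\|F_\nu\|_{X'}$. Splitting $\R^n$ into $\Sigma$ and the two
adjacent half-spaces, we get
\[
\|e^{\mu(x_1-s)}F_\nu\|_{X'}\le\|e^{\mu(x_1-s)}\one_\Sigma F_\nu\|_{X'}
+e^{-\mu d}N+o(1).
\]
Together with \eqref{eq:slab} this gives
$\limsup_\nu\|e^{\mu(x_1-s)}\one_\Sigma F_\nu\|_{X'}\le e^{-\mu d}N$, and so
\[
\limsup_{\nu\to\infty}\|\one_{\{s-d/2<x_1\le s\}}F_\nu\|_{X'}\le e^{-\mu d/2}N.
\]
Since $\mu$ is arbitrary, $\one_{\{x_1>s-d/2\}}F_\nu\to0$ in $X'$. After finitely
many such steps the half-space contains $K\cup D$. Hence $F_\nu\to0$ in $X'$, and
Theorem~\ref{thm:main} follows.

\section{Dispersive Estimates}\label{sec:disp}

The estimate \eqref{eq:disp} cannot follow from $\Gamma(V)<\infty$ without some
regularity of $V$, even for static potentials \cite{GV}. We use the Fourier
condition of Journ\'e, Soffer and Sogge \cite{JSS}.

\begin{proposition}\label{prop:disp}
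Let $V\in\cV$ satisfy $\Gamma(V)<\infty$ and
\[
\sup_t\big(\|V(t,\cdot)\|_1+\|\hat V(t,\cdot)\|_1\big)<\infty.
\]
Then \eqref{eq:disp} holds.
\end{proposition}

The first step below is a form of Jaffard's lemma on inverses of matrices with
off-diagonal decay \cite{Ja}, proved by Sj\"ostrand's localization method
\cite{Sj}. The second follows the pattern of \cite{JSS,RSS}.

\begin{proof}
By taking adjoints we may assume $t>s$. Put $\beta=n/2$. Since $\beta>1$, we have
$\la\cdot\ra^{-\beta}*\la\cdot\ra^{-\beta}\les\la\cdot\ra^{-\beta}$ on both $\R$
and $\Z$. Factor $V=Z_2Z_1$ with $|Z_1|=|Z_2|=|V|^{1/2}$. The functions $Z_i(t)$
are uniformly bounded in $L^2\cap L^\infty$, and hence in $L^n$.

\emph{Step 1: local decay.} We claim that
\begin{equation}\label{eq:local}
\|Z_1(t)U(t,s)Z_2(s)\|_{2\to2}\les\la t-s\ra^{-\beta}.
\end{equation}
All constants are invariant under time translation, so we take $s=0$. The
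operator $\cK=Z_1GZ_2$ has an operator-valued kernel whose norm on $L^2(\R^n)$ is
$O(\la t-t'\ra^{-\beta})$. If $g\in L^2_{t,x}$ has bounded support in $t$, then
$v=GZ_2g$ solves \eqref{eq:Schr} with $F=Z_2(g-\cK g)$ and vanishes in the
distant past. Since $g=(g-\cK g)+Z_1v$, the bound \eqref{eq:Gamma} gives
\begin{equation}\label{eq:lower}
\|g\|_{L^2_{t,x}}\les\|g-\cK g\|_{L^2_{t,x}}.
\end{equation}

Now let $\|f\|_2=1$ and $g(t)=\one_{\{t>0\}}Z_1(t)U(t,0)Z_2(0)f$. Then
$g\in L^\infty_tL^2_x$, and Duhamel's formula gives $g=g_0+\cK g$ with
$\|g_0(t)\|_2\les\la t\ra^{-\beta}$. For $L\ge1$ consider the partition of unity
$\theta_j(t)=\max(0,1-|t/L-j|)$, $j\in\Z$. The sequence
$y_j=\|\theta_jg\|_{L^2_{t,x}}$ is bounded, and
\[
(1-\cK)\theta_jg=\theta_jg_0+\sum_{l\in\Z}[\theta_j,\cK]\theta_lg.
\]
By the Schur test, the norm of $[\theta_j,\cK]$ is at most
$C\int\min(1,|t|/L)\la t\ra^{-\beta}\,dt$. If $|j-l|\ge3$, then its norm on
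functions with the time support of $\theta_l$ is at most
$CL^{1-\beta}|j-l|^{-\beta}$. Applying \eqref{eq:lower} to $\theta_jg$, we obtain
\[
y_j\le C_L\la j\ra^{-\beta}+\eta_L\sum_l\la j-l\ra^{-\beta}y_l,\qquad
\lim_{L\to\infty}\eta_L=0.
\]
Fix $L$ so that convolution with $\eta_L\la\cdot\ra^{-\beta}$ has norm at most
$\frac12$ on both $\ell^\infty$ and $\la\cdot\ra^{-\beta}\ell^\infty$. Iterating
the inequality gives $y_j\les\la j\ra^{-\beta}$. One more use of $g=g_0+\cK g$
shows that $\|g(t)\|_2\les\la t\ra^{-\beta}$, which is \eqref{eq:local}.

\emph{Step 2: the Born series.} Define
\[
(A\star B)(t,s)=-i\int_s^tA(t,t')V(t')B(t',s)\,dt',
\]
and let $U_0(t,s)=e^{i(t-s)\Delta}$ and $U_l=U_0\star U_{l-1}$. Since $V$ is
bounded, $U=\sum_lU_l$ in the operator norm of $L^2$. With $T=t-s$, the term
$U_l(t,s)$ is an integral of chains
\[
e^{i\sigma_0\Delta}V(t_1)e^{i\sigma_1\Delta}\cdots V(t_l)e^{i\sigma_l\Delta}
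\]
over the simplex $\sigma_i\ge0$, $\sum\sigma_i=T$. Write each $V(t_i)$ as a
superposition of exponentials, and move them to the left by means of
\[
e^{i\sigma\Delta}(e^{ix\cdot\xi}f)(x)
=e^{ix\cdot\xi-i\sigma|\xi|^2}(e^{i\sigma\Delta}f)(x-2\sigma\xi).
\]
This shows that any chain maps $L^1$ to $L^\infty$ with norm at most
$C_l(\sum\sigma_i)^{-\beta}$. Hence
$\|U_l(t,s)\|_{1\to\infty}\le C_lT^{l-\beta}$.

For $T\ge1$, call $\sigma_i$ long if $\sigma_i\ge1/(l+1)$. At least one is long.
Cut the chain at suitable factors $V(t_i)$ into shorter chains, each containing
exactly one long $\sigma_i$. The factors at the cuts map $L^\infty$ to $L^1$, so
the whole chain has norm at most $C_l\prod_i\la\sigma_i\ra^{-\beta}$. Integration
over the simplex gives $\|U_l(t,s)\|_{1\to\infty}\le C_lT^{-\beta}$ for $T\ge1$.

Thus every $U_l$ satisfies \eqref{eq:disp}, and for an integer $N\ge\beta$ we
have $\|U_N(t,s)\|_{1\to\infty}\les\la t-s\ra^{-\beta}$. Finally,
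\[
U=\sum_{l=0}^{2N+1}U_l+U_N\star U\star U_N.
\]
By \eqref{eq:local}, $V(t')U(t',s')V(s')$ maps $L^\infty$ to $L^1$ with norm
$O(\la t'-s'\ra^{-\beta})$. The last term therefore maps $L^1$ to $L^\infty$ with
norm $O(\la t-s\ra^{-\beta})$.
\end{proof}

\section{Fourier Analysis}\label{sec:Fourier}

It remains to prove Lemmas~\ref{lem:rigid} and~\ref{lem:Carleman}. Let $\phi$ be
a nonradiating Floquet wave, and set $\psi_m=\one_D\phi_m$ and
$f_m=(W*\phi)_m$, both extended by zero to $\R^n$. For $m\ge1$ the function
$\phi_m$ agrees with $\psi_m$ in $\Omega$ and has compact support there.
Therefore
\begin{equation}\label{eq:open}
(\Delta+\lambda+m)\psi_m=f_m\quad\text{in all of }\R^n,\qquad m\ge1.
\end{equation}
The set $K$ has disappeared from this equation. It suffices to find a subset of
$D$ of positive measure, outside of which $W$ vanishes and on which every
$\phi_m$ vanishes. For then $W*\phi=0$, so each $\phi_m$ is real analytic in the
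connected set $\Omega$, and hence identically zero.

\begin{proof}[Proof of Lemma \ref{lem:rigid} for {\rm(W1)}]
We give a spectral version of the zero-counting argument of \cite{CCL}. Here
$f_m=\frac\eps2(\psi_{m-1}+\psi_{m+1})$, so \eqref{eq:open} becomes
\begin{equation}\label{eq:rec}
(\lambda+m-|\xi|^2)\hat\psi_m(\xi)
=\tfrac\eps2\big(\hat\psi_{m-1}(\xi)+\hat\psi_{m+1}(\xi)\big),\qquad m\ge1.
\end{equation}
For each $\xi\in\R^n$ the sequence $\hat\psi_m(\xi)$ is square summable. Fix
$l\ge0$, and let $J$ be the Jacobi matrix on $\ell^2(\{m>l\})$ given by
\[
(Jy)_m=(\lambda+m)y_m-\tfrac\eps2(y_{m-1}+y_{m+1}),\qquad y_l=0.
\]
It is self-adjoint with compact resolvent. By the min-max principle its
eigenvalues satisfy $|E_j-(\lambda+l+j)|\le|\eps|$ for $j\ge1$. As $\eps\ne0$, an
eigenvector is determined by its first entry. So that entry is nonzero, and the
$E_j$ are distinct.

By \eqref{eq:rec}, the vector $z=(\hat\psi_m(\xi))_{m>l}$ lies in the domain of
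$J$, and
\[
(J-|\xi|^2)z=\tfrac\eps2\hat\psi_l(\xi)\,(1,0,0,\dots).
\]
Pairing with an eigenvector shows that $\hat\psi_l(\xi)=0$ whenever
$|\xi|^2=E_j$. For a unit vector $\theta$, the function
$s\mapsto\hat\psi_l(s\theta)$ is entire of exponential type and has at least
$R^2-O(1)$ zeros in $[0,R]$. By Jensen's formula it vanishes identically. Thus
$\psi_l=0$ for all $l\ge0$.

Suppose that $\psi_m=\psi_{m+1}=0$ for some $m\in\Z$. The function $\phi_m$ lies
in $H^2_{\rm loc}(\Omega)$ and vanishes almost everywhere on $D$, so
$\Delta\phi_m$ does too. Then \eqref{eq:Floquet} gives $\psi_{m-1}=0$. By
induction, every $\phi_m$ vanishes on $D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rigid} for {\rm(W2)}]
Write $m_j=4^j$, $k_j=2^j+\cos j$ and $\eps_j=j^{-2}e^{-m_j}$. Then
\begin{equation}\label{eq:fm}
f_m=\frac a2\sum_{i\ge1}\eps_i\big(e^{ik_ix_1}\psi_{m-m_i}
+e^{-ik_ix_1}\psi_{m+m_i}\big).
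\end{equation}
The sequence $c_m=\|\psi_m\|_2$ is bounded. We first show that it decays slightly
faster than the Fourier coefficients of $W$. For $m\ge1$, \eqref{eq:open} and the
compact support of $\psi_m$ give $\psi_m=-R(\lambda+m)f_m$. Hence by
\eqref{eq:Agmon},
\begin{equation}\label{eq:cm}
c_m\le Cm^{-1/2}\sum_i\eps_i(c_{m-m_i}+c_{m+m_i}),\qquad m\ge1.
\end{equation}
For $L\ge1$ let $N_L=\sup_{m\in\Z}\min(e^m,L)c_m$, which is finite. We have
$\min(e^m,L)\le e^{m_i}\min(e^{m\pm m_i},L)$ and $\sum\eps_ie^{m_i}<\infty$. So
\eqref{eq:cm} yields
\[
\min(e^m,L)\,c_m\le C'm^{-1/2}N_L,\qquad m\ge1,
\]
with $C'$ independent of $L$. Choose $m_*\ge1$ with $C'm_*^{-1/2}\le\frac12$.
Then $N_L\le\max(\frac12N_L,\,e^{m_*}\sup_mc_m)$, so $N_L$ is bounded
independently of $L$. Letting $L\to\infty$ gives
\begin{equation}\label{eq:decay}
c_m\les m^{-1/2}e^{-m},\qquad m\ge1.
\end{equation}

Fix $l\in\Z$, and consider \eqref{eq:fm} with $m=m_j+l$ as $j\to\infty$.
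Constants may now depend on $l$. For $i<j$ and $j$ large we have
$m-m_i\ge m_j/2$, so \eqref{eq:decay} gives
\[
\sum_{i<j}\eps_ic_{m-m_i}+\sum_{i\ge1}\eps_ic_{m+m_i}\les2^{-j}e^{-m_j}.
\]
Also $\sum_{i>j}\eps_ic_{m-m_i}\les e^{-4m_j}$. Both bounds are $o(\eps_j)$, and
therefore
\[
\big\|f_{m_j+l}-\tfrac12\eps_je^{ik_jx_1}a\psi_l\big\|_2=o(\eps_j).
\]
These functions are supported in $D$, so the same estimate holds for the supremum
of their Fourier transforms. By \eqref{eq:open}, $\hat f_{m_j+l}$ vanishes on the
sphere $|\xi|^2=\lambda+m_j+l$. For fixed $\xi'\in\R^{n-1}$ and large $j$, that
sphere contains the point $(\xi_1,\xi')$ with
\[
\xi_1=(4^j+\lambda+l-|\xi'|^2)^{1/2}=2^j+o(1).
\]
It follows that
\[
\widehat{a\psi_l}\big(-\cos j+o(1),\,\xi'\big)\to0\qquad\text{as }j\to\infty.
\]
Every point of $[-1,1]$ is a limit point of the sequence $\cos j$. So the entire
function $\widehat{a\psi_l}$ vanishes on $[-1,1]\times\R^{n-1}$, and $a\psi_l=0$.
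Since $l$ was arbitrary, every $\phi_l$ vanishes on $\{a\ne0\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Carleman}]
We may assume $v\in C_0^\infty(\R^{1+n})$, by mollifying and then cutting off at
$|t|\sim T$. The cutoff produces an error of size $O(T^{-1}\|v\|_X)$ in $X'$,
because the support in $x$ is bounded. Put
\[
y=e^{\mu x_1-i\mu^2t}v,\qquad g=e^{\mu x_1-i\mu^2t}(i\partial_t+\Delta)v.
\]
Then $(i\partial_t+\Delta-2\mu\partial_1)y=g$, that is,
\[
\partial_t\hat y=(-i|\xi|^2+2\mu\xi_1)\hat y-i\hat g.
\]
Integrate from $t=-\infty$ when $\xi_1<0$, and from $t=+\infty$ when $\xi_1>0$.
This gives
\[
\hat y(t,\xi)=\Big(-i\one_{\{\xi_1<0\}}\int_{-\infty}^t
+\ i\one_{\{\xi_1>0\}}\int_t^\infty\Big)
e^{-i(t-s)|\xi|^2}e^{-2\mu|\xi_1(t-s)|}\hat g(s,\xi)\,ds.
\]
The damping factor is an average of phases,
\[
e^{-2\mu|\xi_1(t-s)|}=\int_\R e^{2i\mu\sigma\xi_1(t-s)}\,
\frac{d\sigma}{\pi(1+\sigma^2)}.
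\]
Define $T_\sigma g(t,x)=g(t,x_1+2\mu\sigma t,x_2,\dots,x_n)$, and let $\Pi_\pm$
be the Fourier projections onto $\{\pm\xi_1>0\}$. The adjoint of $G$ is
$G^*g(t)=i\int_t^\infty e^{i(t-s)\Delta}g(s)\,ds$. We obtain
\[
y=\int_\R T_\sigma\big(G\,T_\sigma^{-1}\Pi_-g+G^*T_\sigma^{-1}\Pi_+g\big)\,
\frac{d\sigma}{\pi(1+\sigma^2)}.
\]
Each $T_\sigma$ is an isometry of $X$ and of $X'$. The projections $\Pi_\pm$ are
bounded on $L^{q'}$ by M.~Riesz's theorem, and $G$ and $G^*$ map $X'$ to $X$ by
\eqref{eq:KT}. Minkowski's inequality gives $\|y\|_X\le C_n\|g\|_{X'}$.
\end{proof}

\end{document}
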